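\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Sp{{\mathbb S^1}}
\def\Ag{\mathcal A}\def\Eg{\mathcal E}\def\Gg{\mathcal G}
\def\Hg{\mathcal H}\def\Kg{\mathcal K}\def\Ng{\mathcal N}\def\Sg{\mathcal S}
\def\Ds{\mathcal D_\ast}\def\tD{\tilde{\mathcal D}}
\def\ab{\mathbf a}\def\db{\mathbf d}\def\eb{\mathbf e_Y}\def\fb{\mathbf f}
\def\mb{\mathbf m}\def\qb{\mathbf q}\def\Qb{\mathbf Q}\def\rb{\mathbf r}
\def\vb{\mathbf v}\def\one{\mathbf 1}
\def\lam{\lambda}\def\w{\omega}\def\W{\Omega}\def\Ga{\Gamma}\def\ep{\varepsilon}
\def\pa{\partial}\def\la{\langle}\def\ra{\rangle}\def\BMO{\mathrm{BMO}}
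\allowdisplaybreaks

\begin{document}

\title{End point estimates and sharp $L^p$-norm asymptotics of wave operators
for 2D Schr\"odinger operators with point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W^\pm$ be the wave operators of a two dimensional Schr\"odinger operator
with $N$ point interactions. We prove that they are always of weak type $(1,1)$
and map the Hardy space into $L^1$, but are never bounded in $L^1$ or $L^\infty$.
As $p\downarrow1$ their norm in $L^p$ is asymptotic to
$(N+\Lambda)\log\frac1{p-1}$, where $\Lambda$ is $0$, $1$, $4/\pi$ or
$1/3+2\sqrt3/\pi$ according to the threshold resonances present. They map
$L^\infty$ into BMO if and only if there are no $p$-wave resonances and all zero
energy eigenfunctions are $O(|x|^{-3})$. Without $p$-wave resonances the norm is
asymptotic to $cp$ or $cp^2$ as $p\to\infty$, and we determine $c$. With $p$-wave
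resonances the obstruction to boundedness for $2<p<\infty$ has rank one or two.
\end{abstract}

\section{Introduction}

Let $H=H_{\alpha,Y}$ be the Schr\"odinger operator in $L^2(\R^2)$ with point
interactions of strengths $\alpha\in\R^N$ at $N\ge1$ distinct points
$Y=\{y_1,\dots,y_N\}$. Yajima \cite{Y} proved that the wave operators for $H$ and
$H_0=-\Delta$ are bounded in $L^p=L^p(\R^2)$ for $1<p\le2$, and that they are
bounded for $2<p<\infty$ exactly when $H$ has no $p$-wave resonances. He left the
cases $p=1$ and $p=\infty$ open. We settle both for every $\alpha$ and $Y$, decide
when the usual substitute estimates hold, and compute the leading term of the
operator norm as $p$ tends to either end point.

We first recall the definition of $H$ (\cite{AGHH}). The convolution kernel of
$(H_0-z^2)^{-1}$ is $\Gg_z(x)=\frac i4H^{(1)}_0(z|x|)$. For fixed $x\ne0$ and
$z\to0$, $\Im z\ge0$,
\begin{gather}
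\Gg_z(x)=(g(z)+N_0(x))\Big(1-\frac{z^2|x|^2}4\Big)-\frac{z^2|x|^2}{8\pi}
+O(z^4g(z)),\label{hankel}\\
g(z)=-\frac1{2\pi}\log\frac z2+\frac i4-\frac\gamma{2\pi},\qquad
N_0(x)=-\frac1{2\pi}\log|x|,\notag
\end{gather}
where $\gamma$ is Euler's constant. Define $N\times N$ matrices $\Ga(z)$ and $\tD$ by
\[
\Ga(z)_{jj}=\alpha_j-g(z),\quad \Ga(z)_{jk}=-\Gg_z(y_j-y_k),\qquad
\tD_{jj}=\alpha_j,\quad \tD_{jk}=-N_0(y_j-y_k)
\]
for $j\ne k$. Then $H$ is the selfadjoint operator such that $(H-z^2)^{-1}$ has the kernel
\[
\Gg_z(x-y)+\sum_{j,k}[\Ga(z)^{-1}]_{jk}\,\Gg_z(x-y_j)\Gg_z(y-y_k).
\]
The wave operators $W^\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and
are complete. We call $W^\pm$ bounded from $X$ to $Z$ if
$\|W^\pm u\|_Z\le C\|u\|_X$ for $u\in X\cap L^2$. We write $\|\cdot\|_{(p)}$ for
the operator norm in $L^p$, $p'=p/(p-1)$ and $\hat x=x/|x|$. The real Hardy space
is denoted by $\Hg^1$, and
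$\Ds=\{u\in\Sg(\R^2):\hat u\in C_0^\infty(\R^2\setminus\{0\})\}$.

The results depend on the zero energy solutions of $H\varphi=0$. Let
$\one=(1,\dots,1)$. For $\ab\in\C^N$ and $\w\in\Sp$ set
\[
\psi_\ab(x)=\sum_ja_jN_0(x-y_j),\qquad b\ab=\sum_ja_jy_j\in\C^2,\qquad
\db(\w)=\Big((y_j\cdot\w)^2-\tfrac12|y_j|^2\Big)_{j=1}^N .
\]
The dot product is always bilinear. By \cite[Theorem 1.5]{Y}, the solutions which
are bounded near infinity are the functions $\varphi=c+\psi_\ab$ with
$\one\cdot\ab=0$ and $\tD\ab=c\one$. Expanding the logarithms gives
\[
\varphi(x)=c+\frac{\hat x\cdot b\ab}{2\pi|x|}
+\frac{\ab\cdot\db(\hat x)}{2\pi|x|^2}+O(|x|^{-3})\qquad(|x|\to\infty).
\]
A non-zero $\varphi$ is an \emph{$s$-wave resonance} if $c\ne0$, a \emph{$p$-wave
resonance} if $c=0$ and $b\ab\ne0$, and an eigenfunction otherwise. We call an
eigenfunction a \emph{$d$-wave eigenfunction} if $\ab\cdot\db\not\equiv0$, that is,
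if it is not $O(|x|^{-3})$. Put
\[
\Ng=\{\ab\in\C^N:\tD\ab=0,\ \one\cdot\ab=0\},\quad
\Eg=\{\ab\in\Ng:b\ab=0\},\quad \nu=\dim b\Ng\le2 .
\]
Thus $\nu$ is the number of $p$-wave resonances which are independent modulo
eigenfunctions. Set $\sigma=0$ if $H$ has an $s$-wave resonance and $\sigma=1$ if
it has none. Define $\Lambda$ by the table
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
\Lambda&\text{no $p$-wave resonance}&\text{$p$-wave resonance}\\ \hline
\text{no $s$-wave resonance}&1&1/3+2\sqrt3/\pi\\
\text{$s$-wave resonance}&0&4/\pi
\end{array}
\end{equation}

Two vector functions determine the constants at $p=\infty$. The matrix $\Ga(\lam)$
is invertible for $\lam>0$ (see \S\ref{s:high}). Take real
$\ab^1,\dots,\ab^J\in\Eg$, $J\ge0$, such that the $\psi_{\ab^k}$ form an
orthonormal basis of $\operatorname{Ker}H$. With
$\eb(\xi)=(e^{iy_j\cdot\xi})_{j=1}^N$, let
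\[
\qb(\xi)=\Ga(|\xi|)^{-1}\eb(\xi),\qquad
\Qb(\w)=\frac12\sum_{k=1}^J(\ab^k\cdot\db(\w))\,\ab^k .
\]
Their components are written $q_j$ and $Q_j$. Note that $\Qb\not\equiv0$ if and
only if $H$ has a $d$-wave eigenfunction. Finally, $\Ag$ is the Banach algebra of
functions $m(\xi)=\int e^{-ix\cdot\xi}\check m(x)dx$ with $\check m\in L^1$, normed
by $\|m\|_\Ag=\|\check m\|_1$.

\begin{theorem}\label{main}
The following statements hold for every $\alpha$ and $Y$.
\begin{enumerate}
\item[\rm(1)] $W^\pm$ are bounded from $L^1$ to $L^{1,\infty}$ and from $\Hg^1$ to $L^1$.
\item[\rm(2)] $W^\pm$ are unbounded in $L^1$. For $1<p\le2$ we have
$\|W^\pm\|_{(p)}\le(N+\Lambda)\log p'+C$ with $C=C(\alpha,Y)$, and
\[
\lim_{p\downarrow1}\frac{\|W^\pm\|_{(p)}}{\log p'}=N+\Lambda .
\]
\item[\rm(3)] Let $2<p<\infty$. The least rank of a linear map $F:\Ds\to L^p$ for
which $W^\pm-F$ is bounded in the $L^p$-norm is $\nu$. It is attained by a map
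independent of $p$ whose range is spanned by $p$-wave resonances.
\item[\rm(4)] $W^\pm$ are unbounded in $L^\infty$. They are bounded from
$L^\infty$ to $\BMO$ if and only if $H$ has neither $p$-wave resonances nor
$d$-wave eigenfunctions.
\item[\rm(5)] Suppose $H$ has no $p$-wave resonances. If it has no $d$-wave
eigenfunctions, then $q_j\in\Ag$ and
\[
\lim_{p\to\infty}\frac{\|W^\pm\|_{(p)}}p=\frac1{4\pi e}\max_j\|q_j\|_\Ag>0 .
\]
If it has a $d$-wave eigenfunction, then
\[
\lim_{p\to\infty}\frac{\|W^\pm\|_{(p)}}{p^2}
=\frac1{2\pi^2e}\max_j\max_{\w\in\Sp}|Q_j(\w)|>0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
(1) Consequently the set of $p\in[1,\infty]$ for which $W^\pm$ are bounded in $L^p$
is $(1,\infty)$ if $\nu=0$ and $(1,2]$ if $\nu>0$. This contains the main theorem
of \cite{Y}, which is not used in the proof.

(2) In statement (2) the high energy part of $W^\pm$ contributes $N$ and the low
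energy part contributes $\Lambda$. The latter part is bounded in $L^1$ if and only
if $\Lambda=0$; see the end of \S\ref{s:two}.

(3) All cases occur. If $N=1$, then $\Lambda=1$. If $N=2$ and $|y_1-y_2|=1$, then
$\alpha=(1,-1)$ gives $\Lambda=0$ and $\alpha=0$ gives $\Lambda=1/3+2\sqrt3/\pi$.
For a non-equilateral triangle one can choose $\alpha$ so that $\tD_{jk}=c_j+c_k$
with the $c_j$ not all equal, and then $\Lambda=4/\pi$. For
$Y=\{(\pm1,0),(0,\pm1)\}$ and $\alpha=0$ there is a $d$-wave eigenfunction and no
$p$-wave resonance.

(4) Under the condition of statement (4), duality and the identity
$e^{-itH}P_{ac}(H)=W^\pm e^{-itH_0}(W^\pm)^\ast$ give the end point dispersive estimate
$\|e^{-itH}P_{ac}(H)u\|_{\BMO}\le C|t|^{-1}\|u\|_{\Hg^1}$.
\end{remark}

The closest results for $-\Delta+V$ with a regular, sufficiently decaying
potential on $\R^d$ are the following.
\begin{enumerate}
\item[(1)] For $d=2$ and $1<p<\infty$, the case without threshold singularities is
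due to Yajima and Jensen--Yajima \cite{Y99,JY}. Erdo\u gan, Goldberg and Green
\cite{EGG} treated an $s$-wave resonance or an eigenvalue alone, and Yajima
\cite{Y22} treated the general case.
\item[(2)] For $d=2$, the end points were recently settled by Cheng, Miao and Yao
\cite{ChMY}. The wave operators are bounded in $L^1$ if and only if there is an
$s$-wave resonance and no $p$-wave resonance. They are bounded in $L^\infty$ if and
only if, in addition, $\int PV\psi\,dx=0$ for all zero energy eigenfunctions $\psi$
and all harmonic quadratic forms $P$. The same paper proves the weak type, Hardy
space and BMO estimates when zero is a regular point.
\item[(3)] For $d=1$, the end point classification was completed by Huang and Yao \cite{HY}.
\end{enumerate}
For point interactions, boundedness is known for $1<p<\infty$ if $d=1$
(\cite{DMW}). Without threshold singularities it is known for $1<p<3$ if $d=3$
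(\cite{DMSY}) and for $1<p<\infty$ if $d=2$ (\cite{CMY}). The last result is the
one extended in \cite{Y}.

Our conditions ``$\Lambda=0$'' and ``no $d$-wave eigenfunctions'' are the
counterparts of conditions found in \cite{ChMY}. The answer for point interactions
is nevertheless different. The high energy part is bounded at both end points for
regular potentials, whereas here it is bounded at neither. Also, statement (1)
covers all threshold singularities and statement (4) is an exact criterion. We know
of no earlier asymptotic formulas like those in (2) and (5), for point interactions
or for regular potentials.

The resonances enter the proof through one algebraic lemma. By \eqref{hankel},
\begin{equation}\label{Gexp}
\Ga(z)=\Ga_0+z^2E+O(z^4g),\qquad \Ga_0=\tD-g\,\one\otimes\one,\quad E=gA+B .
\end{equation}
Here $g=g(z)$, $A_{jk}=\frac14|y_j-y_k|^2$,
$B_{jk}=\frac1{8\pi}|y_j-y_k|^2\log(e/|y_j-y_k|)$ and $B_{jj}=0$. Let $T$ be the
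orthogonal projection onto $\Ng$ and let $\Ga_1=TE|_\Ng$. The matrix $\Ga_0$
vanishes on $\Ng$ and leaves $\Ng^\perp$ invariant.

\begin{lemma}\label{res}
There are real vectors $\fb^0\in\Ng^\perp$, $\fb^1,\dots,\fb^\nu\in\Ng$ and real
numbers $\kappa_0,\dots,\kappa_\nu$ with the following properties. We have
$\one\cdot\fb^0=\sigma$ and $(\kappa_0,\sigma)\ne(0,0)$, and the vectors
$\w_l=b\fb^l$, $1\le l\le\nu$, form an orthonormal basis of $b\Ng$. For $z>0$,
$\Ga_0$ is invertible in $\Ng^\perp$, $\Ga_1$ is invertible in $\Ng$, and
\begin{equation}\label{inv}
\Ga_0^{-1}\one=\frac{\fb^0}{\kappa_0-\sigma g},\qquad
\Ga_1^{-1}=\sum_{l=1}^\nu\frac{2\,\fb^l\otimes\fb^l}{\kappa_l-g}
-\sum_{k=1}^J\ab^k\otimes\ab^k .
\end{equation}
\end{lemma}

Section 2 proves this lemma. Section 3 starts from the product formula of
\cite{CMY,Y}. It shows that, up to an operator bounded in $L^1$, the wave operator
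is a sum of $N+1$ explicit singular integrals, one for each centre and one for the
threshold. Section 4 proves the five statements in turn. A kernel estimate at
frequency one is proved in the Appendix.

\section{Proof of the lemma on resonances}

Since $\Ng^\perp=\operatorname{Ran}\tD+\C\one$, the real linear map
$(\ab,c)\mapsto\tD\ab-c\one$ sends $\Ng^\perp\times\C$ onto $\Ng^\perp$. Its kernel
is therefore spanned by one real pair $(\fb^0,\kappa_0)$, which we normalize so that
$\one\cdot\fb^0\in\{0,1\}$. If $\one\cdot\fb^0=0$, then $\kappa_0\ne0$, as
otherwise $\fb^0\in\Ng\cap\Ng^\perp$. In that case $\kappa_0+\psi_{\fb^0}$ is an
$s$-wave resonance. Conversely, if $c+\psi_\ab$ is an $s$-wave resonance, then
$((1-T)\ab,c)$ is a non-zero multiple of $(\fb^0,\kappa_0)$, so that
$\one\cdot\fb^0=0$. Hence $\one\cdot\fb^0=\sigma$ and
$\Ga_0\fb^0=(\kappa_0-\sigma g)\one$. For $z>0$ we have
$\Im(\bar\ab\cdot\Ga_0\ab)=-\frac14|\one\cdot\ab|^2$, so the kernel of $\Ga_0$ is
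$\Ng$. This proves the assertions on $\Ga_0$.

With $\vb=(|y_j|^2)_j$ we have
$A=\frac14(\vb\otimes\one+\one\otimes\vb)-\frac12b^tb$. Therefore
\begin{equation}\label{TA}
TA\ab=-\tfrac12Tb^tb\,\ab\qquad\text{if }\one\cdot\ab=0 .
\end{equation}
Let $\ab\in\Eg$ be real. By \eqref{Gexp} and \eqref{TA},
$\ab\cdot\Ga(it)\ab=-t^2\ab\cdot B\ab+o(t^2)$ as $t\downarrow0$. On the other hand,
\[
\ab\cdot(\Ga(it)-\Ga(is))\ab=\frac1{4\pi^2}\int|\ab\cdot\eb(\xi)|^2
\Big(\frac1{|\xi|^2+s^2}-\frac1{|\xi|^2+t^2}\Big)d\xi .
\]
Let $s\downarrow0$, divide by $t^2$ and let $t\downarrow0$. Monotone convergence and
Plancherel's theorem give $\ab\cdot B\ab=-\|\psi_\ab\|_2^2$. (The definiteness of
$B$ on $\Eg$ was first proved in \cite{CMY}.) In particular
$\ab^j\cdot B\ab^k=-\delta_{jk}$, and $\Ng=\mathcal P\oplus\Eg$, where
$\mathcal P$ is the $B$-orthogonal complement of $\Eg$ in $\Ng$.

The form $b\ab\cdot b\ab$ is positive definite on the real vectors of $\mathcal P$.
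Hence $\mathcal P$ has a real basis $\fb^1,\dots,\fb^\nu$ with
$b\fb^k\cdot b\fb^l=\delta_{kl}$ and $\fb^k\cdot B\fb^l=\frac12\kappa_l\delta_{kl}$.
By \eqref{TA}, the bilinear form of $\Ga_1$ is diagonal in the basis
$\fb^1,\dots,\fb^\nu,\ab^1,\dots,\ab^J$. Its diagonal entries are
$\frac12(\kappa_l-g)$ and $-1$, which gives \eqref{inv}. \qed

\section{Preliminaries for the proof of Theorem \ref{main}}

Complex conjugation interchanges $W^+$ and $W^-$, so we only consider $W=W^-$. We
write $\hat u(\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}u(x)dx$, $\tau_yu=u(\cdot-y)$,
$\lam=|\xi|$ and $g=g(\lam)$. The Fourier multiplier with symbol $m$ is
$m(D)u=\check m*u$. Constants $C$ may depend on $\alpha$ and $Y$, but not on $p$
in the indicated range.

\subsection{The product formula}

For $u\in\Ds$ and $\mb=(m_1,\dots,m_N)$ smooth outside the origin, let
\[
Ku(x)=\frac1{2\pi}\int\Gg_{|\xi|}(x)\hat u(\xi)d\xi,\qquad
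K^\circ u=Ku-u(0)N_0,\qquad
\W[\mb]=\sum_j\tau_{y_j}Km_j(D).
\]
The function $K^\circ u$ is of class $C^1$ on $\R^2$, because $\Gg_\lam-N_0$ is.
We use the stationary representation of \cite{CMY} and \cite[Lemma 3.1]{Y}. Since
$\int(\Gg_\lam-\Gg_{-\lam})u\,dy=\frac i2\int_\Sp\hat u(\lam\w)d\w$, it reads
\begin{equation}\label{stat}
Wu=u+\W[\qb]u,\qquad u\in\Ds .
\end{equation}

As observed in \cite{CMY}, $K$ is a Cauchy integral in the variable $|x|^2$. Indeed,
$\Gg_{|\xi|}(x)=\Gg_{|x|}(\xi)$, and Parseval's formula gives
\begin{equation}\label{K}
Ku(x)=\frac1{4\pi^2}\int\frac{u(y)\,dy}{|y|^2-|x|^2-i0}
=\frac1{4\pi}\int_0^\infty\frac{Mu(t)\,dt}{t-|x|^2-i0},
\end{equation}
where $Mu(t)$ is the mean of $u$ over the circle $|y|^2=t$. We denote the kernel in
the first integral, including the factor $1/4\pi^2$, by $K(x,y)$.

We also need $K_{kl}=\pa_kK\pa_l\Delta^{-1}$, $k,l=1,2$. For $\Im z>0$ we have
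$\Delta_y\big(y_l(|y|^2-z)^{-1}\big)=8zy_l(|y|^2-z)^{-3}$, where $y_l$ denotes for
the moment a coordinate of $y$. For $v\in\Sg$, integration by parts then yields
\[
2\frac{d}{dz}\int\frac{\pa_lv(y)\,dy}{|y|^2-z}
=\frac1z\int\frac{y_l\,\Delta v(y)\,dy}{|y|^2-z}.
\]
Both sides are smooth up to the half line $z>0$. Taking $v=\Delta^{-1}u$ and
$z=|x|^2+i0$, we find
\begin{equation}\label{Kkl}
K_{kl}(x,y)=\hat x_k\hat y_l\frac{|y|}{|x|}K(x,y)
=\hat x_k\hat y_l\Big(K(x,y)+\frac1{4\pi^2|x|(|x|+|y|)}\Big).
\end{equation}
The operator $u\mapsto(\pa_l\Delta^{-1}u)(0)\,\pa_kN_0$ has the kernel
$\hat x_k\hat y_l/(4\pi^2|x||y|)$. Hence $K^\circ_{kl}=\pa_kK^\circ\pa_l\Delta^{-1}$
has the kernel
\begin{equation}\label{Kkl0}
K^\circ_{kl}(x,y)=\hat x_k\hat y_l\Big(K(x,y)-\frac1{4\pi^2|y|(|x|+|y|)}\Big).
\end{equation}
We use \eqref{K}--\eqref{Kkl0} to define $K$, $K_{kl}$ and $K^\circ_{kl}$ outside $\Ds$.

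\begin{lemma}\label{Kbd}
{\rm(1)} $K$ is of weak type $(1,1)$ and is bounded from $L^\infty$ to $\BMO$.
Moreover $\|K\|_{(p)}\le C\max(p,p')$ for $1<p<\infty$.

{\rm(2)} $K_{kl}$ is of weak type $(1,1)$, and $\|K_{kl}\|_{(p)}\le Cp'$ for $1<p\le3/2$.

{\rm(3)} $K^\circ_{kl}$ is bounded in $L^p$ for $2<p<\infty$.
\end{lemma}

\begin{proof}
The map $x\mapsto t=|x|^2$ carries $dx$ to $\pi\,dt$. So (1) follows from the same
properties of the Hilbert transform, once we know that
$\|f(|x|^2)\|_{\BMO(\R^2)}\le C\|f\|_{\BMO(\R)}$. Let $U$ be a disc with centre $x_0$
and radius $r$, and let the interval $I$ be its image. Let $\theta(t)$ be the
angular measure of $U\cap\{|x|^2=t\}$. If $|x_0|\le2r$, then $|I|\le9r^2$.
Otherwise $|I|=4r|x_0|$ and $\theta\le\pi r/|x_0|$. In both cases
$\theta\le C|U|/|I|$. With $f_I$ the mean of $f$ over $I$, it follows that
\[
\frac1{|U|}\int_U|f(|x|^2)-f_I|\,dx\le\frac C{|I|}\int_I|f-f_I|\,dt .
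\]

The kernel $|x|^{-1}(|x|+|y|)^{-1}$ is at most $|x|^{-2}$, so it is of weak type
$(1,1)$. It is rotation invariant and homogeneous of degree $-2$. By Minkowski's
inequality its norm in $L^p$ is at most $\int|y|^{-2/p}(1+|y|)^{-1}dy$. This is
finite for $1<p<2$ and at most $Cp'$ for $1<p\le3/2$. We obtain (2), and (3)
follows by taking the adjoint of this kernel.
\end{proof}

\subsection{Frequency localization}

Fix a radial $\chi\in C_0^\infty(\R^2)$ equal to $1$ for $|\xi|\le1$ and to $0$ for
$|\xi|\ge2$. For $n\in\mathbb Z$ set
\[
\chi_n(\xi)=\chi(e^{-n}\xi),\qquad \phi_n=\chi_n-\chi_{n-1},\qquad
\tilde\phi_n=\chi_{n+1}-\chi_{n-2},
\]
so that $\tilde\phi_n\phi_n=\phi_n$. Put $\zeta=\chi N_0$. For functions of $\xi$
and $w=\lam^sg^k$, the notation $m=O(w)$ means from now on that
$|\pa^\beta m(\xi)|\le C_\beta\lam^{-|\beta|}|w(\lam)|$ for all $\beta$ in the
region under consideration.

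\begin{lemma}\label{dyad}
Let $m=O(w)$, $w_n=|w(e^n)|$ and $S_n=(m\phi_n)(D)$. Then $\|m\phi_n\|_\Ag\le Cw_n$ and
\begin{align}
\|KS_n\|_{(p)}+e^{-n}\|\nabla KS_n\|_{(p)}+\|K_{kl}S_n\|_{(p)}&\le Cw_n,
&&1\le p\le\tfrac32,\label{d1}\\
\|(\tau_y-1+y\cdot\nabla)KS_n\|_{(p)}&\le C(e^n|y|)^{4/3}w_n,
&&1\le p\le\tfrac32,\label{d2}\\
\|\nabla K^\circ S_n\|_{(p)}&\le Ce^nw_n,&&3\le p\le\infty.\label{d3}
\end{align}
The same holds with $\tilde\phi_n$ in place of $\phi_n$.
\end{lemma}

\begin{proof}
$K$ commutes with dilations and $\nabla N_0$ is homogeneous. So we may take $n=0$
and $w=1$, and then the bound in $\Ag$ is clear. By Lemma A of the Appendix,
$KS_0u=c\zeta+v$, where $c=(S_0u)(0)$ and
$|c|+\|v\|_p+\|\nabla v\|_p\le C\|u\|_p$. Since
$\zeta,\nabla\zeta\in L^1\cap L^{3/2}$ and
$\nabla(\zeta-N_0)\in L^3\cap L^\infty$, we obtain \eqref{d1} and \eqref{d3}. For
$K_{kl}$ one absorbs the symbol of $\pa_l\Delta^{-1}$ into $m$.

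For $|y|\ge1$, \eqref{d2} follows from \eqref{d1}. Let $|y|\le1$. Lemma A also bounds
$\nabla^2v$, so $v$ contributes at most $C|y|^2\|u\|_p$. The function
$(\tau_y-1+y\cdot\nabla)\zeta$ is supported in $|x|\le3$. On $|x|>2|y|$ it is at
most $C|y|^2|x|^{-2}$ in modulus. Its $L^{3/2}$-norm on $|x|\le2|y|$ is at most
$2|y|\,\|\nabla\zeta\|_{L^{3/2}(|x|\le3|y|)}$. Thus its $L^{3/2}$-norm is at most
$C|y|^{4/3}$, and \eqref{d2} follows.
\end{proof}

In particular, a symbol which is $O(g^{-2})$ on $\R^2\setminus\{0\}$ belongs to
$\Ag$. Define
\begin{equation}\label{h}
\begin{aligned}
h_\infty&=2\pi\sum_{n\ge1}\frac{\chi_n-\chi_0}{n(n+1)}=2\pi\sum_{n\ge1}\frac{\phi_n}n,\\
h_0&=2\pi\sum_{n\ge1}\frac{\chi_0-\chi_{-n}}{n(n+1)}=2\pi\sum_{n\ge1}\frac{\phi_{1-n}}n .
\end{aligned}
\end{equation}
The first series in each line converges in $\Ag$. Since $g=-n/2\pi+O(1)$ on the
support of $\phi_n$, the second series show that
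\begin{equation}\label{ginv}
g^{-1}=h_0-h_\infty+O(g^{-2})\quad\text{on }\R^2\setminus\{0\}.
\end{equation}
Hence $g^{-1}\in\Ag$. Note that $h_\infty=0$ for $\lam\le1$ and $h_0=0$ for $\lam\ge2$.

\subsection{High energy behavior of $\qb$}\label{s:high}

For $\lam>0$ we have
$\Im(\bar\ab\cdot\Ga(\lam)\ab)=-\frac1{8\pi}\int_\Sp|\ab\cdot\eb(\lam\w)|^2d\w$.
Suppose this vanishes. Then $\sum_ja_je^{i\lam y_j\cdot(\cos\theta,\sin\theta)}=0$
for all real $\theta$, hence for all complex $\theta$. For generic $\Re\theta$, the
moduli of the $N$ exponentials have distinct growth rates as $\Im\theta\to\infty$,
so $\ab=0$. Thus $\Ga(\lam)$ is invertible, and $\qb$ is smooth and non-zero on
$\R^2\setminus\{0\}$.

\begin{lemma}\label{high}
For $n\ge1$ we have $\|\phi_n(q_j-h_\infty e^{iy_j\cdot\xi})\|_\Ag\le Cn^{-2}$. In
particular, $(1-\chi)q_j\in\Ag$.
\end{lemma}

\begin{proof}
It suffices to consider large $n$. Write $\Ga=-g+V$, where the entries of $V$ are
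$\alpha_j$ and $-\Gg_\lam(y_j-y_k)$. Scaling and the last assertion of Lemma A give
$\|\tilde\phi_nV\|_\Ag\le C$. Also $\|\tilde\phi_ng^{-1}\|_\Ag\le C/n$. Hence the series
\[
\phi_n(\Ga^{-1}+g^{-1})=-\phi_ng^{-1}\sum_{k\ge1}(\tilde\phi_n^2g^{-1}V)^k
\]
converges in the algebra of matrices over $\Ag$, and its norm is at most $Cn^{-2}$.
Multiplication by $e^{iy_k\cdot\xi}$ is an isometry of $\Ag$, so \eqref{ginv}
completes the proof.
\end{proof}

\subsection{Expansion of $\qb$ at zero}

Expansions of $\Ga(\lam)^{-1}$ are derived case by case in \cite{CMY,Y}. For the
vector $\qb$ a single formula suffices. Let $\Pi=\sum_{l=1}^\nu\w_l\otimes\w_l$ be the
orthogonal projection onto $b\Ng$.

\begin{lemma}\label{low}
There is an $\Ng$-valued rational function $\rb$, finite at infinity, such that near $\xi=0$
\begin{equation}\label{qexp}
\qb=\sum_{l=1}^\nu\frac{2i\,\w_l\cdot\xi}{(\kappa_l-g)\lam^2}\fb^l
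+\frac{\fb^0}{\kappa_0-\sigma g}-\frac12\Ga_1^{-1}T\db(\hat\xi)+\rb(g)+O(\lam^{1/2}).
\end{equation}
In particular, near $\xi=0$,
\begin{equation}\label{mom}
\qb=O(\lam^{-1}),\quad \one\cdot\qb=-\sigma h_0+O(g^{-2}),\quad
b\qb=-2ih_0\frac{\Pi\xi}{\lam^2}+O(\lam^{-1}g^{-2}).
\end{equation}
If $\nu=0$, then $\tilde\qb=\qb-\chi\Qb(\hat\xi)$ belongs to $\Ag^N$ and
$\one\cdot\tilde\qb(0)=0$.
\end{lemma}

\begin{proof}
Write the equation $\Ga\qb=\eb$ in the decomposition $\Ng^\perp\oplus\Ng$ and divide
the second row by $\lam^2$. By \eqref{Gexp} and $T\one=0$ it becomes
\[
\left[\begin{pmatrix}\Ga_0&0\\TE&\Ga_1\end{pmatrix}+O(\lam^2g)\right]\qb
=\begin{pmatrix}\one\\
T\big(i\lam^{-2}b^t\xi-\frac12\db(\hat\xi)-\frac14\vb\big)\end{pmatrix}+O(\lam).
\]
By Lemma \ref{res} the triangular matrix is invertible. Its inverse is rational in
$g$, hence $O(g^k)$ for some $k$. The right side is $O(\lam^{-1})$. Dropping both
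error terms therefore changes the solution by $O(\lam^{1/2})$. We solve the
triangular system by \eqref{inv}, noting that
\begin{equation}\label{Gb}
\Ga_1^{-1}Tb^t=\sum_{l=1}^\nu\frac{2\,\fb^l\otimes\w_l}{\kappa_l-g}=O(g^{-1}).
\end{equation}
The result is \eqref{qexp} with
$\rb=-\Ga_1^{-1}T\big(\frac14\vb+(\kappa_0-\sigma g)^{-1}(gA+B)\fb^0\big)$. If
$\sigma=1$, this is clearly bounded as $g\to\infty$. If $\sigma=0$, it is bounded by
\eqref{TA} and \eqref{Gb}.

Formulas \eqref{mom} follow from \eqref{qexp} and \eqref{ginv}, because $\one$
annihilates $\Ng$. If $\nu=0$, then $-\frac12\Ga_1^{-1}T\db=\Qb$. So near zero
$\tilde\qb=\mathbf c_0+g^{-1}\mathbf c_1+O(g^{-2})$ with constant vectors
$\mathbf c_0,\mathbf c_1$, and $\one\cdot\mathbf c_0=0$ by \eqref{mom}. Together
with $g^{-1}\in\Ag$ and Lemma \ref{high}, this proves the last assertion.
\end{proof}

\subsection{The principal part of the wave operator}

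Define $\Kg=\sigma K+2\sum_{k,l}\Pi_{kl}K_{kl}$. By \eqref{Kkl} its kernel is
\begin{equation}\label{calK}
\Kg(x,y)=\frac1{4\pi^2}\,\frac{\sigma+2|x|^{-2}\,x\cdot\Pi y}{|y|^2-|x|^2-i0}.
\end{equation}
Set
\[
\W_\infty=\sum_j\tau_{y_j}Kh_\infty(D)\tau_{-y_j},\qquad \W_0=-\Kg h_0(D).
\]

\begin{proposition}\label{struct}
On $L^1\cap L^2$ we have $W=1+\W_\infty+\W_0+R$, where $\|R\|_{(p)}\le C$ for
$1\le p\le3/2$. Moreover,
\begin{equation}\label{piece}
\|(W-1)\phi_n(D)\|_{(1)}\le C(1+|n|)^{-1},\qquad n\in\mathbb Z .
\end{equation}
\end{proposition}

\begin{proof}
Let $1\le p\le3/2$ and $R_n=(\W[\qb]-\W_\infty-\W_0)\phi_n(D)$. Each $R_n$ is
bounded in $L^p$ by \eqref{d1}. We claim that $\|R_n\|_{(p)}\le Cn^{-2}$ for large
$|n|$. For large positive $n$,
\[
R_n=\sum_j\tau_{y_j}K\tilde\phi_n(D)\,\big(\phi_n(q_j-h_\infty e^{iy_j\cdot\xi})\big)(D),
\]
and the claim follows from \eqref{d1} and Lemma \ref{high}. For large negative $n$,
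\begin{align*}
R_n=\Big[K(\one\cdot\qb+\sigma h_0)(D)
&-\nabla\cdot K\big(b\qb+2ih_0\lam^{-2}\Pi\xi\big)(D)\\
&+\sum_j(\tau_{y_j}-1+y_j\cdot\nabla)Kq_j(D)\Big]\phi_n(D).
\end{align*}
By \eqref{mom} and \eqref{d1}, the first two terms have norm at most $Cn^{-2}$. By
\eqref{mom} and \eqref{d2}, the third has norm at most $Ce^{n/3}$. This proves the claim.

Put $R=\sum_nR_n$. The asserted identity holds on $\Ds$ by \eqref{stat}. Its left
side is bounded in $L^2$ and its right side in $L^{3/2}$. As $\Ds$ is dense in
$L^{3/2}\cap L^2$, the identity holds on that space, which contains $L^1\cap L^2$.
Finally, \eqref{piece} follows from the claim and \eqref{d1}, since
$h_0,h_\infty=O(g^{-1})$.
\end{proof}

\subsection{Truncation of the singular kernel}

We show that a frequency cut-off acts on $\Kg$ like a truncation in
$\big||x|-|y|\big|$. Let
\[
\ell(s,t)=\frac1{2\pi}\int_0^{2\pi}|s+2t\cos\theta|\,d\theta .
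\]
Since $\ell(0,1)=4/\pi$ and $\ell(1,1)=1/3+2\sqrt3/\pi$, table \eqref{table} says that
\begin{equation}\label{Lam}
\Lambda=\ell(\sigma,0)\ \text{ if }\Pi=0,\qquad \Lambda=\ell(\sigma,1)\ \text{ if }\Pi\ne0 .
\end{equation}
We write $\rho_\delta=\delta^{-2}\rho(\cdot/\delta)$. The next lemma also applies to
$K$, which is the case $\sigma=1$, $\Pi=0$, $\Lambda=1$ of \eqref{calK}.

\begin{lemma}\label{trunc}
{\rm(1)} Let $\rho$ range over a bounded subset of $\Sg$, with $\int\rho=1$. Then,
uniformly in $\rho$, $\delta>0$ and $y\in\R^2$,
\[
\int\big|\Kg\tau_y\rho_\delta(x)-\Kg(x,y)1_{\{||x|-|y||>\delta\}}\big|\,dx\le C .
\]
{\rm(2)} For $k\in\mathbb Z$, $n\ge1$ and $1<p\le3/2$,
\[
\|\Kg(\chi_{k+n}-\chi_k)(D)\|_{(p)}\le\min\Big(\frac{\Lambda n}{2\pi}+C,\ Cp'\Big).
\]
\end{lemma}

\begin{proof}
(1) By scaling we take $\delta=1$. Fix $\rho^0\in C_0^\infty(\{|x|<1/4\})$ with
integral one, and define $m$ by $\check m=\rho-\rho^0$. Then $m=O(\lam)$ and
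$m=O(\lam^{-1})$, and
$\tau_y(\rho-\rho^0)=\sum_n(m\phi_n)(D)\tau_y(\tilde\phi_n)^\vee$ in $L^{3/2}$. By
\eqref{d1}, $\|\Kg\tau_y(\rho-\rho^0)\|_1\le C\sum_ne^{-|n|}$. We may thus assume
$\rho=\rho^0$.

Let $U=\{x:||x|-|y||\le1\}$. From \eqref{calK} we get
$|\nabla_y\Kg(x,y)|\le C|x|^{-1}(|x|-|y|)^{-2}$. Outside $U$ the integrand in (1)
obeys the same bound, whose integral there is at most $C$.

To treat $U$, note that $\Kg u$ depends only on the circular means of $u(x)$ and
$\hat xu(x)$. Hence $\Kg=\Kg P$, where
$Pu(r\w)=\frac1{2\pi}\int_\Sp(1+2\w\cdot\w')u(r\w')d\w'$. The function
$P\tau_y\rho$ is supported in $U$ and is bounded by $C\la y\ra^{-1}$, where
$\la y\ra=(1+|y|^2)^{1/2}$. Also $|U|\le C\la y\ra$. By Lemma \ref{Kbd},
\[
\int_U|\Kg\tau_y\rho|\,dx\le C|U|^{1/3}\|P\tau_y\rho\|_{3/2}\le C|U|\la y\ra^{-1}\le C .
\]

(2) The bound $Cp'$ follows from Lemma \ref{Kbd}. In particular the norm in
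$L^{3/2}$ is at most $C$. By the Riesz--Thorin theorem it suffices to bound the norm
in $L^1$ by $\Lambda n/2\pi+C$. By (1) with $\rho=\check\chi$, this amounts to
bounding the integral of $|\Kg(\cdot,y)|$ over $a<||x|-|y||\le ae^n$, where
$a=e^{-k-n}$.

The function $\ell$ is convex, even in each variable and homogeneous of degree one.
So it is non-decreasing in each variable on $[0,\infty)^2$, and
$\ell(\sigma,t)\le\ell(\sigma,1)\max(1,t)$. With $r=|x|$ and $s=|y|$, the integral
in question is therefore at most
\[
\frac\Lambda{2\pi}\int_{a<|r-s|\le ae^n,\ r>0}\frac{\max(r,s)}{r+s}\frac{dr}{|r-s|}
=\frac\Lambda{2\pi}\int_a^{ae^n}\Big(\frac{s+t}{2s+t}
+\frac{s\,1_{\{t<s\}}}{2s-t}\Big)\frac{dt}t .
\]
The bracket is at most $1+t/s$ for $t<s$ and at most $1$ for $t\ge s$. Hence the
right side is at most $\Lambda(n+1)/2\pi$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of statement (1)}

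The operators $h_0(D)$ and $h_\infty(D)$ are bounded in $L^1$, and $K$ and $\Kg$ are
of weak type $(1,1)$. By Proposition \ref{struct}, $W$ is of weak type $(1,1)$.

For $u\in\Hg^1\cap L^2$ we have $u=\sum_n\phi_n(D)\tilde\phi_n(D)u$ in $L^2$. We apply
\eqref{piece}, the inequalities of Schwarz and Minkowski, and the Littlewood--Paley
estimate in $\Hg^1$:
\[
\|(W-1)u\|_1\le C\sum_n\frac{\|\tilde\phi_n(D)u\|_1}{1+|n|}
\le C\Big\|\Big(\sum_n|\tilde\phi_n(D)u|^2\Big)^{1/2}\Big\|_1\le C\|u\|_{\Hg^1}.
\]
This proves statement (1). \qed

\subsection{Proof of statement (2)}\label{s:two}

\paragraph{Upper bound.}
Let $1<p\le3/2$. By \eqref{h} and Lemma \ref{trunc} (2),
\[
\|\W_0\|_{(p)}\le\sum_{1\le n\le p'}\frac{\Lambda n+C}{n(n+1)}
+\sum_{n>p'}\frac{Cp'}{n(n+1)}\le\Lambda\log p'+C .
\]
In the same way $\|Kh_\infty(D)\|_{(p)}\le\log p'+C$. Proposition \ref{struct} gives
$\|W\|_{(p)}\le(N+\Lambda)\log p'+C$. For $3/2\le p\le2$ we interpolate with
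$\|W\|_{(2)}=1$.

\paragraph{Lower bound.}
We test $W$ on a narrow bump placed far from $Y$. Take $0\le\rho\in\Sg$ with
$\int\rho=1$ and with $\hat\rho$ supported in the unit disc. Take $\w\in\Sp$, with
$\Pi\w=\w$ if $\Pi\ne0$. For a large integer $L$ put
\[
y=e^{2L}\w,\quad u=\tau_y\rho_{e^{-L}},\quad t=\big||x|-|y|\big|,\quad
t_j=\big||x-y_j|-|y-y_j|\big| .
\]
We shall prove that
\begin{equation}\label{lower}
\int_{|x|\le2|y|}|Wu|\,dx\ge(N+\Lambda-o(1))\log L\qquad(L\to\infty).
\end{equation}

For $k\ge L$ we have $\chi_k(D)u=u$. For $k\le L$ we have
$\chi_k(D)u=\tau_y(\check\chi*\rho_{e^{k-L}})_{e^{-k}}$, and the functions
$\check\chi*\rho_\delta$, $0<\delta\le1$, form a bounded subset of $\Sg$. So Lemma
\ref{trunc} (1) applies to every term of the series \eqref{h}, with a uniform error.
Since $\sum_{k\ge n}\frac1{k(k+1)}=\frac1n$, Proposition \ref{struct} gives
\begin{equation}\label{Wu}
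Wu(x)=\sum_jK(x-y_j,y-y_j)\,w_\infty(t_j)-\Kg(x,y)\,w_0(t)+v(x),\qquad\|v\|_1\le C .
\end{equation}
Here $w_\infty=2\pi/n$ on $(e^{-n},e^{1-n}]$ for $1\le n\le L$, and $w_0=2\pi/n$ on
$(e^{n-1},e^n]$ for $n\ge1$. Both functions vanish elsewhere. We now estimate the
$N+1$ main terms on disjoint subsets of $\{|x|\le2|y|\}$.

Let $c_0=1+2\max_j|y_j|$ and $U_0=\{x:c_0<t\le e^L\}$. On $U_0$ all $t_j>1$, so the
sum over $j$ in \eqref{Wu} vanishes. Also $|y|/|x|\to1$ uniformly on $U_0$. Polar
coordinates, \eqref{calK} and \eqref{Lam} give
\[
\int_{U_0}|\Kg(x,y)|w_0(t)\,dx=\frac{\Lambda+o(1)}{2\pi}\int_{c_0}^{e^L}w_0(t)\frac{dt}t
=(\Lambda+o(1))\log L .
\]

Next fix $0<\ep<1$ and, for $1\le j\le N$, set
\begin{gather*}
\Theta_\ep=\{\theta\in\Sp:|(\theta-\w)\cdot(y_k-y_l)|\ge3\ep\text{ for all }k\ne l\},\\
U_j=\{y_j+r\theta:\theta\in\Theta_\ep,\ |r-|y-y_j||<\ep\}.
\end{gather*}
A line meets $\Sp$ in at most two points, so $|\Theta_\ep|\to2\pi$ as $\ep\to0$. For
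$x=y_j+r\theta\in U_j$ and $k\ne j$,
\[
|x-y_k|-|y-y_k|=r-|y-y_j|+(\theta-\w)\cdot(y_j-y_k)+O(|y|^{-1}).
\]
Thus $t_k>\ep$ on $U_j$ for large $L$, and $U_0,\dots,U_N$ are disjoint. On $U_j$,
every main term of \eqref{Wu} other than the $j$-th is bounded by $C_\ep/|y|$, and
$|U_j|\le C|y|$. The $j$-th term satisfies
\begin{align*}
\int_{U_j}|K(x-y_j,y-y_j)|w_\infty(t_j)\,dx
&=\frac{|\Theta_\ep|+o(1)}{4\pi^2}\int_0^\ep w_\infty(t)\frac{dt}t\\
&=\Big(\frac{|\Theta_\ep|}{2\pi}+o(1)\Big)\log L .
\end{align*}
We add these contributions, let $L\to\infty$ and then let $\ep\to0$. This proves
\eqref{lower}.

Since $\|u\|_1=1$, \eqref{lower} shows that $W$ is unbounded in $L^1$. Moreover
$\|u\|_p\le(Ce^{2L})^{1/p'}$. By H\"older's inequality, the left side of
\eqref{lower} is at most $(Ce^{6L})^{1/p'}\|W\|_{(p)}$. Choose
$L=\lfloor p'/\log p'\rfloor$. As $p\downarrow1$ we have $(Ce^{6L})^{1/p'}\to1$ and
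$\log L/\log p'\to1$. Hence $\liminf\|W\|_{(p)}/\log p'\ge N+\Lambda$. \qed

\medskip
For fixed $k$, Proposition \ref{struct} and \eqref{d1} show that $W\chi_k(D)-\W_0$ and
$W(1-\chi_k(D))-\W_\infty$ are uniformly bounded in $L^p$, $1\le p\le3/2$. The proof
above applies to $\W_0$ and $\W_\infty$ separately, and $\W_0=0$ if $\Lambda=0$. This
justifies Remark \ref{rem} (2).

\subsection{Proof of statement (3)}

Let $\qb^{\rm s}$ be $\chi$ times the first sum in \eqref{qexp}. By Lemmas \ref{high}
and \ref{low}, $\qb-\qb^{\rm s}$ is the sum of an element of $\Ag^N$ and a symbol
which is $O(1)$. By Mikhlin's theorem and Lemma \ref{Kbd}, $W-\W[\qb^{\rm s}]$ is
bounded in $L^p$ for $1<p<\infty$. For $u\in\Ds$ and $1\le l\le\nu$ put
\[
\mu_l=\frac{2\chi}{g-\kappa_l},\qquad v_l=(\w_l\cdot\nabla)\Delta^{-1}\mu_l(D)u,\qquad
Fu=\sum_{l=1}^\nu v_l(0)\,\psi_{\fb^l}.
\]
The $p$-wave resonances $\psi_{\fb^l}$ are linearly independent and lie in $L^p$ for
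$2<p<\infty$. We have $\qb^{\rm s}(D)u=\sum_lv_l\fb^l$. Since $\one\cdot\fb^l=0$,
\[
\W[\qb^{\rm s}]u-Fu=\sum_{l,j}f^l_j(\tau_{y_j}-1)K^\circ v_l
=-\sum_{l,j}f^l_j\int_0^1\tau_{sy_j}(y_j\cdot\nabla)K^\circ v_l\,ds .
\]
By Lemma \ref{Kbd} (3) and Mikhlin's theorem for $\mu_l$, the map
$u\mapsto\nabla K^\circ v_l$ is bounded in $L^p$ for $2<p<\infty$. Hence so is $W-F$.

For minimality we use the Hausdorff--Young argument of \cite[\S4.3]{Y}. Suppose that
$W-F'$ is bounded and $\operatorname{rank}F'<\nu$. Choose $z\in L^{p'}$ which
annihilates the range of $F'$ and for which the numbers $c_l=\int z\psi_{\fb^l}dx$ are
not all zero. Then the functional
\[
u\mapsto\int z\,(F-F')u\,dx=\frac1{2\pi}\int m\hat u\,d\xi,\qquad
m=-i\lam^{-2}\sum_lc_l\mu_l\,\w_l\cdot\xi,
\]
is bounded in $L^p$. So $m$ agrees outside the origin with the Fourier transform of an
$L^{p'}$ function. As $p'<2$, it follows that $m\in L^p$. But the $\w_l$ are
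orthonormal, so $\int_\Sp|m(\lam\w)|^2d\w\ge c|\lam g|^{-2}$ for small $\lam$, with
$c>0$. This is incompatible with $m\in L^p$, $p>2$. \qed

\subsection{Proof of statement (4)}

For $u\in\Ds$, \eqref{stat} shows that $Wu-(q_j(D)u)(0)\,\tau_{y_j}N_0$ is continuous
near $y_j$. Since $\qb\ne0$, the coefficient $(q_j(D)u)(0)$ is non-zero for some $j$
and $u$. For this $u$ we have $Wu\notin L^\infty$.

If $\nu=0$ and $\Qb\equiv0$, then $\qb\in\Ag^N$ by Lemma \ref{low}. Thus \eqref{stat}
extends to $L^2$, and $W$ is bounded from $L^\infty$ to $\BMO$ by Lemma \ref{Kbd} (1).

Conversely, assume this boundedness. The mean oscillation of $N_0$ over a disc centred
at $0$ is a positive constant independent of the radius. Shrinking discs to $y_j$, we
obtain $|(q_j(D)u)(0)|\le C\|u\|_\infty$ for $u\in\Ds$. By the theorems of
Hahn--Banach and Riesz, $q_j$ agrees outside the origin with the Fourier transform of a
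finite measure. Hence $\qb$ has a limit at zero. By \eqref{qexp} this forces $\nu=0$.
Then $\qb(\lam\w)\to\tilde\qb(0)+\Qb(\w)$ as $\lam\to0$, so $\Qb$ is constant. Since
$\Qb$ has mean zero on $\Sp$, it vanishes. \qed

\subsection{Proof of statement (5)}

For large $p$ the norm is governed by the logarithmic singularities at the centres.

\begin{lemma}\label{large}
Let $\mb$ be compactly supported and smooth outside the origin. Suppose that near the
origin it is homogeneous of degree zero and satisfies $\one\cdot\mb=0$. Put
$M_p=\max_j\|\check m_j\|_{p'}$. Then, as $p\to\infty$,
\[
\|\W[\mb]\|_{(p)}=(1+o(1))\frac p{4\pi e}M_p+O(1).
\]
\end{lemma}

\begin{proof}
Note that $M_p<\infty$, since $|\check m_j(x)|\le C\la x\ra^{-2}$. Let
$\zeta_0=N_01_{\{|x|<r_0\}}$, where $r_0<1$ is so small that the $\tau_{y_j}\zeta_0$
have disjoint supports. Define $G[\mb]u=\sum_j(m_j(D)u)(0)\,\tau_{y_j}\zeta_0$. The
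functional $u\mapsto(m_j(D)u)(0)$ has norm $\|\check m_j\|_{p'}$ on $L^p$. Therefore
\[
M_p\|\zeta_0\|_p\le\|G[\mb]\|_{(p)}\le N^{1/p}M_p\|\zeta_0\|_p .
\]
We have $\int_{|x|<1}N_0^p\,dx=\pi(4\pi)^{-p}\int_0^\infty t^pe^{-t}dt$. Stirling's
formula then gives $\|\zeta_0\|_p=(1+o(1))p/(4\pi e)$. It remains to show that
\begin{equation}\label{G}
\|\W[\mb]-G[\mb]\|_{(p)}\le C(1+M_p),\qquad3\le p<\infty .
\end{equation}

Write $\mb=\mb'+\mb''$ with $\mb'=\chi_{-k}\mb$, where $k$ is so large that
$\one\cdot\mb'=0$. Then $\mb''$ is a finite sum of the pieces $\mb''\phi_n$, and
$\zeta(e^n\cdot)-\zeta_0\in L^1\cap L^\infty$ for each $n$. Lemma A and scaling give
$\|\W[\mb'']-G[\mb'']\|_{(p)}\le C$.

For $u\in\Ds$ let $c_j=(m'_j(D)u)(0)$. Then $\sum_jc_j=0$ and
$|c_j|\le(M_p+C)\|u\|_p$, and
\[
(\W[\mb']-G[\mb'])u=\sum_jc_j\tau_{y_j}(N_0-\zeta_0)
+\sum_j(\tau_{y_j}-1)K^\circ m'_j(D)u .
\]
The first sum is at most $C\la x\ra^{-1}\max_j|c_j|$ in modulus. The $L^p$-norm of the
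second is at most $C\sum_j\|\nabla K^\circ m'_j(D)u\|_p$. By \eqref{d3} this is at most
$C\sum_{n\le1-k}e^n\|u\|_p$. This proves \eqref{G}.
\end{proof}

Now let $\nu=0$. By Lemma \ref{Kbd} (1),
\begin{equation}\label{Lip}
\|\W[\mb]\|_{(p)}\le Cp\max_j\|m_j\|_\Ag,\qquad p\ge2,\ \mb\in\Ag^N .
\end{equation}

Suppose first that $\Qb\equiv0$. Then $\qb\in\Ag^N$ and $\one\cdot\qb(0)=0$ by Lemma
\ref{low}. The space $C_0^\infty(\R^2\setminus\{0\})$ is dense in
$\{m\in\Ag:m(0)=0\}$. So $\qb$ is a limit in $\Ag^N$ of functions
$\mb\in C_0^\infty$ which equal $\qb(0)$ near zero. For each such $\mb$ we have
$M_p\to\max_j\|m_j\|_\Ag$, and Lemma \ref{large} gives
$p^{-1}\|\W[\mb]\|_{(p)}\to(4\pi e)^{-1}\max_j\|m_j\|_\Ag$. By \eqref{Lip} the same
holds for $\qb$. As $W=1+\W[\qb]$, this is the first formula.

Suppose next that $\Qb\not\equiv0$. By Lemma \ref{low} and \eqref{Lip},
$\|W-\W[\chi\Qb]\|_{(p)}\le Cp$. Lemma \ref{large} applies to $\mb=\chi\Qb(\hat\xi)$.
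Each $Q_j$ is a real spherical harmonic of degree two. Differentiating
$(2\pi)^{-1}\log|x|$ twice shows that the multiplier $Q_j(\hat\xi)$ has the kernel
$-\mathrm{p.v.}\,Q_j(\hat x)/(\pi|x|^2)$. Hence $\check m_j$ is bounded and equals
$-Q_j(\hat x)/(\pi|x|^2)+O(|x|^{-3})$ at infinity. We have
\[
\int_1^\infty r^{1-2p'}dr=\frac{p-1}2,\qquad \int_\Sp|Q_j|\,d\w=4\max_\Sp|Q_j| .
\]
Since $p^{1/p'}/p\to1$, it follows that $M_p/p\to\frac2\pi\max_j\max_\Sp|Q_j|$. Lemma
\ref{large} now gives the second formula. The proof of Theorem \ref{main} is
complete. \qed

\subsection*{Appendix}

Recall that $\zeta=\chi N_0$.

\begin{lemmaA}
Let $m$ be smooth and supported in $\{1/10\le|\xi|\le10\}$. For $u\in\Sg$ put
$c=(m(D)u)(0)$ and $v=Km(D)u-c\zeta$. Then
\begin{align*}
|c|+\|v\|_p+\|\nabla v\|_p&\le C\|u\|_p\qquad(1\le p\le\infty),\\
\|\nabla^2v\|_p&\le C\|u\|_p\qquad(1\le p\le2).
\end{align*}
For $|x|\ge2$, the function $\xi\mapsto m(\xi)\Gg_{|\xi|}(x)$ has norm at most $C$ in
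$\Ag$. The constant depends only on bounds for finitely many derivatives of $m$.
\end{lemmaA}

\begin{proof}
The bound for $c$ is H\"older's inequality. The map $u\mapsto v$ has the kernel
\[
k(x,y)=\frac1{4\pi^2}\int(\Gg_{|\xi|}(x)-\zeta(x))\,m(\xi)e^{-iy\cdot\xi}d\xi .
\]
By the series for the Hankel function,
$\Gg_\lam(x)-\zeta(x)=F_1(\lam,x)+F_2(\lam,x)|x|^2\log|x|$ with $F_1,F_2$ smooth on
$(0,\infty)\times\R^2$. For $|x|\le2$, integration by parts in $\xi$ therefore gives
$|\pa_x^\beta k|\le C\la y\ra^{-3}$ if $|\beta|\le1$. If $|\beta|=2$, the same holds
with an extra factor $1+|\log|x||$. This proves the estimates for $v$ on $|x|\le2$.

Let $|x|\ge2$, so that $\zeta(x)=0$, and let $|\beta|\le2$. The asymptotics of the
Hankel function and the method of stationary phase on the circle
(\cite[Chapter VIII]{Stein}) give, for $1/10\le\lam\le10$,
\[
\pa_x^\beta\Gg_\lam(x)=e^{i\lam|x|}a(\lam,x),\qquad
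\int_\Sp m(\lam\w)e^{-i\lam\w\cdot y}d\w=\sum_\pm e^{\pm i\lam|y|}a_\pm(\lam,y).
\]
Here $|\pa_\lam^na|\le C\la x\ra^{-1/2}$ and $|\pa_\lam^na_\pm|\le C\la y\ra^{-1/2}$
for $n\le3$, and the $a_\pm$ are supported in the same range of $\lam$. Three
integrations by parts in $\lam$ yield
\[
|\pa_x^\beta k(x,y)|\le C\la x\ra^{-1/2}\la y\ra^{-1/2}\la|x|-|y|\ra^{-3}.
\]
The integrals of the right side in $x$ and in $y$ are uniformly bounded. Schur's test
gives the estimates for $v$ on $|x|\ge2$. The bound for $\int|k(x,y)|dy$ is the
assertion about $\Ag$.
\end{proof}

\end{document}
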